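\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{hidelinks}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\Z}{\mathrm Z}
\newcommand{\C}{\mathrm C}
\newcommand{\N}{\mathrm N}
\newcommand{\U}{\mathrm U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title{Finite groups with abelian Sylow $2$-subgroups have the normaliser property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a finite group $G$ with abelian Sylow $2$-subgroups is normalised
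in the unit group of $\ZZ G$ only by products of group elements and central
units. This settles a conjecture of Mazur \cite{Mazur1999}. It is enough that
the involutions of a Sylow $2$-subgroup lie in its centre, but it is not enough
that the Sylow $2$-subgroups have nilpotency class two.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, let $R$ be a commutative ring, and let $\U(RG)$ be the
group of units of the group ring $RG$. The elements of $G$ and the central units
obviously normalise $G$. We say that $G$ has the \emph{normaliser property over
$R$} if
\[
 \N_{\U(RG)}(G)=G\,\Z(\U(RG)).
\]
Equivalently, every automorphism of $G$ which is induced by a unit of $RG$ is
inner. When no ring is mentioned, $R=\ZZ$ is meant. The \emph{normaliser problem}
\cite[Problem~43]{Sehgal1993} asks whether all finite groups have this property.
It is closely tied to the isomorphism problem for integral group rings; see
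\cite[Section~3]{MargolisRio2018} for a survey.

The answer is positive for $p$-groups \cite{Coleman1964}. Krempa showed that the
square of an automorphism induced by a unit of $\ZZ G$ is always inner, and
Jackowski and Marciniak \cite{JackowskiMarciniak1987} used this to prove the
normaliser property for groups with a normal Sylow $2$-subgroup. In general the
answer is negative. Hertweck \cite{Hertweck2001a} constructed a metabelian
counterexample of order $2^{25}\cdot97^2$, and a group without the normaliser
property is also the starting point of his counterexample to the isomorphism
problem. One would therefore like to know which Sylow $2$-subgroups force the
normaliser property.

Mazur \cite{Mazur1999} conjectured that abelian ones do, and proved this when they
have order $2$. Marciniak and Roggenkamp \cite{MarciniakRoggenkamp2001} confirmed
the conjecture for metabelian groups. Hertweck \cite{Hertweck2002} obtained the
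normaliser property when the Sylow $2$-subgroups are cyclic, dihedral or
generalised quaternion. In \cite{Hertweck2001b} he treated further cases of the
conjecture, and he also found a group with abelian Sylow subgroups which fails the
normaliser property over the ring of all algebraic integers. So a proof must use
some feature of $\ZZ$ which that ring lacks. To our knowledge the conjecture has
remained open, even for soluble groups.

We prove it here under a weaker hypothesis. Let us say that a finite group
satisfies $(*)$ if every involution of a Sylow $2$-subgroup $S$ belongs to $\Z(S)$.

\begin{mainthm}\label{thm:main}
Let $G$ be a finite group satisfying $(*)$, for example a group with abelian
Sylow $2$-subgroups. Then $G$ has the normaliser property over $\ZZ$, and more
generally over the ring of integers of any totally real number field.
\end{mainthm}

A unit which normalises $G$ gives rise to a group $X$ containing $G$ with
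index two. The unit is a product of a group element and a central unit exactly
when some central element of $X$ lies outside $G$. Thus we need a way of producing
central involutions.

For this we use the averaging argument of Meng, Ballester-Bolinches and
Jim\'enez-Seral \cite[Lemma~1 and Corollary~2]{MengBallesterJimenez2026}. If a
Sylow $2$-subgroup acts trivially on an abelian $2$-group, then the whole group
acts through a quotient of odd order, and an arbitrary solution of a linear
equation can be averaged to an invariant one. They apply this to bilinear maps
with prescribed alternating part, in order to construct equivariant braces. We
apply it to involutions with a prescribed sign. Combined with Glauberman's
$\Z^*$-theorem and a count modulo an odd prime, it gives the following
alternative.

\begin{mainthm}\label{thm:sign}
Let $X$ be a finite group satisfying $(*)$, and let
$f\colon X\longrightarrow\{1,-1\}$ be a homomorphism. Then exactly one of the
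following holds.
\begin{enumerate}
\item[(a)] There is an involution $z\in\Z(X)$ with $f(z)=-1$.
\item[(b)] There is a character $\chi\in\Irr(X)$ with $\overline\chi=f\chi$.
\end{enumerate}
\end{mainthm}

We shall see that~(b) cannot occur for the group $X$ attached to a normalising
unit. This is the step which needs totally real coefficients.

Many $2$-groups of class two satisfy $(*)$. Our last result shows that
Theorem~\ref{thm:main} does not extend to all of them, so that Mazur's conjecture
is sharp with respect to the nilpotency class.

\begin{mainthm}\label{thm:example}
There is a finite metabelian group whose Sylow $2$-subgroups have nilpotency
class two and which does not have the normaliser property.
\end{mainthm}

\emph{Throughout, groups other than unit groups of rings are finite, and
characters are complex.}

\section{Invariant involutions}

We begin with the averaging argument, in a form which does not mention bilinear
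maps. In \cite{MengBallesterJimenez2026} the group $A$ below consists of bilinear
maps, and $\theta$ sends such a map to its alternating part.

\begin{lemma}\label{lem:average}
Let a group $\Gamma$ act by automorphisms on two abelian $2$-groups $A$ and $C$,
and let $\theta\colon A\longrightarrow C$ be a $\Gamma$-equivariant homomorphism.
Suppose that $|\Gamma:\C_\Gamma(A)|$ is odd. Then every $\Gamma$-invariant element
of $\theta(A)$ is the image of a $\Gamma$-invariant element of $A$.
\end{lemma}

\begin{proof}
Let $c=\theta(a_0)$ be $\Gamma$-invariant. Take a transversal
$\gamma_1,\dots,\gamma_m$ of $\C_\Gamma(A)$ in $\Gamma$ and an integer $r$ with
$rm\equiv1\pmod{\exp(C)}$. Put
\[
 a=\Bigl(\prod_{1\leq i\leq m}\gamma_i\cdot a_0\Bigr)^{r}.
\]
Every element of $\Gamma$ permutes the factors, so $a$ is $\Gamma$-invariant.
Moreover $\theta(a)=c^{rm}=c$.
\end{proof}

Note that $(*)$ is inherited by subgroups, and by quotients over normal subgroups
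of odd order.

\begin{corollary}\label{cor:invariant}
Let $X$ and $f$ be as in Theorem~\ref{thm:sign}, and let $E$ be an elementary
abelian $2$-subgroup of $X$ on which $f$ is not trivial. Then $E$ contains an
involution $z$ with $f(z)=-1$ which is centralised by $\N_X(E)$.
\end{corollary}

\begin{proof}
Put $\Gamma=\N_X(E)$ and take $S\in\Syl_2(\Gamma)$. Then $E\leq S$, and so
$E\leq\Z(S)$ by $(*)$. Hence $|\Gamma:\C_\Gamma(E)|$ is odd. Now apply
Lemma~\ref{lem:average} to the restriction of $f$ to $E$, with $\Gamma$ acting
trivially on $\{1,-1\}$.
\end{proof}

The next lemma is a variant of the Frobenius--Schur count of involutions. For a
subgroup $Y$ of $X$ we write
\[
 n_f(Y)=\sum_{y\in Y,\ y^2=1}f(y).
\]

\begin{lemma}\label{lem:count}
Let $X$ be a group and let $f\colon X\longrightarrow\{1,-1\}$ be a homomorphism.
If $n_f(X)\neq0$, then $\overline\chi=f\chi$ for some $\chi\in\Irr(X)$.
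\end{lemma}

\begin{proof}
For $\chi\in\Irr(X)$, let $\chi_+$ and $\chi_-$ be the characters of its symmetric
and exterior squares. Thus $\chi^2=\chi_++\chi_-$ and
$\chi(x^2)=\chi_+(x)-\chi_-(x)$. If $\rho$ is the regular character, then
\[
 n_f(X)=\frac1{|X|}\sum_{x\in X}f(x)\rho(x^2)
 =\sum_{\chi\in\Irr(X)}\chi(1)\,[\chi_+-\chi_-,f].
\]
Hence $f$ is a constituent of $\chi^2$ for some $\chi$. Then
$[f\chi,\overline\chi]=[\chi^2,f]\neq0$, and both $f\chi$ and $\overline\chi$ are
irreducible.
\end{proof}

We shall use Burnside's lemma that two elements of the centre of a Sylow subgroup
$S$ of $X$ which are conjugate in $X$ are conjugate in $\N_X(S)$. We also need the
solubility of groups of odd order \cite{FeitThompson1963} and the $\Z^*$-theorem,
in the following form.

\begin{theorem}[Glauberman \cite{Glauberman1966}]\label{thm:zstar}
Let $X$ be a group with no non-trivial normal subgroup of odd order, let
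$S\in\Syl_2(X)$, and let $z\in S$ be an involution which is not conjugate in $X$
to any other element of $S$. Then $z\in\Z(X)$.
\end{theorem}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:sign}}}]
If (a) and (b) both held, then $\chi(z)=\pm\chi(1)$ would be a non-zero real
number with $\overline{\chi(z)}=-\chi(z)$. So at most one of them holds. We prove
by induction on $|X|$ that at least one does.

Suppose first that $X$ has no non-trivial normal subgroup of odd order. If
$f(x)=1$ for every involution $x$, then $n_f(X)>0$ and Lemma~\ref{lem:count}
gives~(b). Otherwise, take $S\in\Syl_2(X)$ and put $E=\{x\in S\mid x^2=1\}$. By
$(*)$, $E$ is a subgroup of $\Z(S)$, and $f$ is not trivial on it.
Corollary~\ref{cor:invariant} gives an involution $z\in E$ with $f(z)=-1$ which is
centralised by $\N_X(S)$. A conjugate of $z$ which belongs to $S$ lies in $\Z(S)$,
so it equals $z$ by Burnside's lemma. Theorem~\ref{thm:zstar} now gives~(a).

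We may therefore assume that $X$ has a minimal normal subgroup $V$ of odd order.
Then $V$ is an elementary abelian $p$-group for some odd prime $p$, and $f$ is
trivial on $V$. If $X/V$ satisfies~(b), then so does $X$. By induction, we may thus
assume that $X/V$ has a central involution $sV$ with $f(s)=-1$. Since $|V|$ is odd,
we can choose $s$ to be an involution.

Every conjugate of $s$ lies in $sV$, and so $\C_V(s)$ is normal in $X$. If
$\C_V(s)=V$, then $s$ is the only involution of the normal subgroup
$V\langle s\rangle$, and~(a) holds. Hence we may assume that $\C_V(s)=1$, so that
$s$ inverts $V$. The Frattini argument gives
\[
 X=VK,\qquad V\cap K=1,\qquad\text{where }K=\C_X(s).
\]
For $\lambda\in\Irr(V)$, let $K_\lambda$ be the stabiliser of $\lambda$ in $K$. We
distinguish two cases.

\emph{Case 1: for some $\lambda\in\Irr(V)$ there is $\psi\in\Irr(K_\lambda)$ with
$\overline\psi=f\psi$.}
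The formula $(\lambda\psi)(vk)=\lambda(v)\psi(k)$ defines an irreducible character
of the inertia group $VK_\lambda$ of $\lambda$. By the Clifford correspondence
\cite[Theorem~6.11]{Isaacs1976}, the induced character $\chi=(\lambda\psi)^X$ is
irreducible. Since $s$ inverts $V$ and centralises $K_\lambda$, it conjugates
$\lambda\psi$ to $\overline\lambda\psi$. Therefore
\[
 \overline\chi=(\overline\lambda\,\overline\psi)^X
 =f\cdot(\overline\lambda\psi)^X=f\chi,
\]
and~(b) holds.

\emph{Case 2: there is no such $\lambda$.}
Then, by induction, each $K_\lambda$ has a central involution $z_\lambda$ with
$f(z_\lambda)=-1$. Put
\[
 M=\C_K(V),\qquad L=\C_K(M),\qquad L_\lambda=L\cap K_\lambda.
\]
As $M\leq K_\lambda$, we have $z_\lambda\in\Z(L_\lambda)$. Multiplication by
$z_\lambda$ permutes the solutions of $x^2=1$ in $L_\lambda$ and changes the sign of
$f$. Hence $n_f(L_\lambda)=0$ for every $\lambda$. An element $x\in L$ with $x^2=1$
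fixes exactly $|\C_V(x)|$ characters in $\Irr(V)$, and so
\begin{equation}\label{eq:count}
 0=\sum_{\lambda\in\Irr(V)}n_f(L_\lambda)
 =\sum_{x\in L,\ x^2=1}f(x)\,|\C_V(x)|.
\end{equation}
The number $|\C_V(x)|$ is divisible by $p$ unless $x$ inverts $V$, in which case it
is $1$. Now $x$ inverts $V$ if and only if $xs\in M$. Since $s\in\Z(K)\leq L$ and
$L\cap M=\Z(M)$, the elements $x$ in \eqref{eq:count} which invert $V$ are exactly
those of the coset $sE$, where
\[
 E=\{z\in\Z(M)\mid z^2=1\}.
\]
Reducing \eqref{eq:count} modulo $p$, we obtain
\[
 \sum_{z\in E}f(z)\equiv0\pmod p.
\]
As $|E|$ is a power of $2$ and $p$ is odd, $f$ is not trivial on $E$. Finally, $E$
is normalised by $K$ and centralised by $V$, so $E\unlhd X$.
Corollary~\ref{cor:invariant} gives~(a), and the induction is complete.
\end{proof}

\section{Symmetric normalising units}

In this section $G$ is an arbitrary finite group, and $R\subseteq\mathbb R$ is the
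ring of integers of a totally real number field. We write $u_x$ for the coefficient
of $x\in G$ in $u\in RG$, and $u\mapsto u^*$ for the $R$-linear anti-automorphism
which inverts the group elements.

The first paragraph of the next proof is Krempa's argument. The second refines the
fixed point arguments of Coleman \cite{Coleman1964} and of Jackowski and Marciniak
\cite{JackowskiMarciniak1987}, who reduced the normaliser problem to involutory
automorphisms fixing a Sylow $2$-subgroup. What matters for us is that the unit
itself can be taken symmetric.

\begin{proposition}\label{prop:symmetric}
Let $u\in\U(RG)$ normalise $G$, and let $S\in\Syl_2(G)$. Then there is $x\in G$
such that $t=ux^{-1}$ satisfies $t^*=t$ and commutes with $S$. Moreover, $t^2$ is
central in $RG$.
\end{proposition}

\begin{proof}
Put $\sigma(g)=u^{-1}gu$ for $g\in G$. Applying $*$ to
$\sigma(g^{-1})=u^{-1}g^{-1}u$ gives $\sigma(g)=u^*g(u^*)^{-1}$. Hence $uu^*$ is
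central, and in particular $u$ commutes with $u^*$. The unit $a=u^*u^{-1}$
therefore satisfies $aa^*=1$, whence $\sum_g a_g^2=1$. A non-zero coefficient $a_g$
is an algebraic integer, so it has absolute value at least $1$ under some
embedding of $R$. All embeddings are real. It follows that $a_g=\pm1$ and that the
other coefficients vanish. Since $a$ has augmentation $1$, we conclude that
$a\in G$. Thus
\begin{equation}\label{eq:krempa}
 u^*=au,\qquad\sigma(a)=a,\qquad\sigma^2(g)=aga^{-1}\quad(g\in G).
\end{equation}

The rule $x\cdot g=g^{-1}x\sigma(g)$ defines a right action of $G$ on the set $G$.
Put $j(x)=a^{-1}\sigma(x)^{-1}$. By \eqref{eq:krempa},
\[
 j^2(x)=a^{-1}\sigma^2(x)a=x,\qquad
 j(x\cdot g)=a^{-1}\sigma^2(g)^{-1}\sigma(x)^{-1}\sigma(g)=j(x)\cdot g.
\]
So the $2$-group $S\times\langle j\rangle$ acts on the set $G$. The equality
$g^{-1}u\sigma(g)=u$ shows that $u_{x\cdot g}=u_x$. We have $u_{\sigma(x)}=u_x$
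because $u$ commutes with itself, and $u_{a^{-1}x^{-1}}=u_x$ because $u^*=au$. Hence
$u_{j(x)}=u_x$, and the coefficients of $u$ are constant on the orbits of
$S\times\langle j\rangle$. The augmentation of $u$ is a unit of $R$, so it does not
lie in $2R$. Consequently there is a fixed point $x$.

Put $t=ux^{-1}$. For $s\in S$ we have $\sigma(s)=x^{-1}sx$, and so $t^{-1}st=s$. The
equality $j(x)=x$ means that $\sigma(xa)=x^{-1}$. Therefore
\[
 t^*=xu^*=xau=u\,\sigma(xa)=ux^{-1}=t.
\]
Finally $t^2=tt^*$ is central, by the first paragraph applied to $t$.
\end{proof}

Let $t$ be as in Proposition~\ref{prop:symmetric}. The automorphism
$\tau\colon g\mapsto t^{-1}gt$ of $G$ satisfies $\tau^2=1$. We may thus form the
semidirect product
\[
 X=G\rtimes\langle y\rangle,\qquad o(y)=2,\qquad ygy=\tau(g)\quad(g\in G).
\]
Let $f\colon X\longrightarrow\{1,-1\}$ be the homomorphism with kernel $G$.

\begin{proposition}\label{prop:nochar}
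With this notation, $ty$ is a central unit of $RX$, and no $\chi\in\Irr(X)$
satisfies $\overline\chi=f\chi$.
\end{proposition}

\begin{proof}
Put $\omega=ty$. For $g\in G$ we have $g\omega=t\tau(g)y=\omega g$. Also
$yty=t^{-1}tt=t$. Hence $\omega$ is central, and $\omega^*=yt^*=\omega$.

Let $\chi\in\Irr(X)$. We extend the characters $\chi$, $\overline\chi$ and $f\chi$
linearly to $RX$. The central unit $\omega$ acts as a non-zero scalar in a
representation affording $\chi$, so $\chi(\omega)\neq0$. Since
$\overline\chi(x)=\chi(x^{-1})$ for $x\in X$, we have
\[
 \overline\chi(\omega)=\chi(\omega^*)=\chi(\omega).
\]
On the other hand, the support of $\omega$ lies in the coset $Gy$, and so
$(f\chi)(\omega)=-\chi(\omega)$. Hence $\overline\chi\neq f\chi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to put the two previous sections together.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
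Let $R$ be the ring of integers of a totally real number field, let $u\in\U(RG)$
normalise $G$, and take $S\in\Syl_2(G)$. Choose $t=ux^{-1}$ as in
Proposition~\ref{prop:symmetric}, and form $X=G\rtimes\langle y\rangle$ and $f$ as
above.

Since $t$ commutes with $S$, the group $S\times\langle y\rangle$ is a Sylow
$2$-subgroup of $X$. Its involutions are central in it, because $G$ satisfies
$(*)$. Hence $X$ satisfies $(*)$. By Proposition~\ref{prop:nochar} and
Theorem~\ref{thm:sign}, $X$ has a central involution $gy$ with $g\in G$. Then
$(ty)(gy)^{-1}=tg^{-1}$ is a central unit of $RG$, and
\[
 u=(tg^{-1})\,gx\in G\,\Z(\U(RG)).\qedhere
\]
\end{proof}

\section{Sylow $2$-subgroups of class two}

We now prove Theorem~\ref{thm:example}. The method follows earlier
counterexamples. Non-inner automorphisms which become inner locally were found by
Roggenkamp and Zimmermann \cite{RoggenkampZimmermann1995}. The idea of joining
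local units by means of a unit in the group ring of a cyclic group of order $8$ is
due to Hertweck \cite{Hertweck2001a}.

Let $\langle w\rangle$ be a cyclic group of order $8$.

\begin{lemma}\label{lem:unit}
There is an odd prime $q$ such that, for every $n\geq1$, the ring
$\ZZ\langle w\rangle$ has a unit $\varepsilon$ with $\varepsilon\equiv1\pmod{64}$
and $\varepsilon\equiv w^4\pmod{q^n}$.
\end{lemma}

\begin{proof}
Write $(1+\sqrt2)^{64}=a+b\sqrt2$. Then $a^2-2b^2=1$, so $a$ is odd, and $a>1$. Let
$q$ be a prime divisor of $a$. In $\ZZ[\sqrt2]$, the unit $\theta=(1+\sqrt2)^{128}$
satisfies
\[
 \theta=2a(a+b\sqrt2)-1\equiv-1\pmod q.
\]
Since $(1+\sqrt2)^2\equiv1\pmod2$, six further squarings give
$\theta\equiv1\pmod{128}$. Write
$\theta^{\pm q^n}=1+128(\alpha_\pm+\beta_\pm\sqrt2)$ with integers
$\alpha_\pm,\beta_\pm$, and put
\[
 \varepsilon_\pm=1+64(1-w^4)\bigl(\alpha_\pm+\beta_\pm(w+w^{-1})\bigr).
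\]
A linear character with $w^4\mapsto1$ sends both elements to $1$. One with
$w^4\mapsto-1$ sends $w+w^{-1}$ to a square root of $2$, and hence sends
$\varepsilon_+\varepsilon_-$ to $1$. Thus $\varepsilon_+\varepsilon_-=1$. As
$\theta^{q^n}\equiv-1\pmod{q^n}$, we have $64\alpha_+\equiv-1$ and
$\beta_+\equiv0\pmod{q^n}$. So $\varepsilon=\varepsilon_+$ is as required.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $q$ be as in Lemma~\ref{lem:unit}, and let $\gamma$ be an automorphism of a
group $G$. Suppose that $t_1,t_2\in\U(\QQ G)$ satisfy:
\begin{enumerate}
\item[(1)] $t_1^8=t_2^8=1$, and $t_1^{-1}gt_1=t_2^{-1}gt_2=\gamma(g)$ for all $g\in G$;
\item[(2)] for some $n\geq1$ and all integers $i$, the elements $64\,t_1^i$ and
$q^nt_2^i$ lie in $\ZZ G$.
\end{enumerate}
Then $\gamma^4$ is induced by a unit of $\ZZ G$.
\end{proposition}

\begin{proof}
The unit $\omega=t_1t_2^{-1}$ is central, so $t_1$ and $t_2$ commute and
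$\omega^8=1$. Take $\varepsilon=\sum_i\varepsilon_iw^i$ as in
Lemma~\ref{lem:unit}, and put
\[
 t=t_2^4\,\varepsilon(\omega)=\sum_{0\leq i\leq7}\varepsilon_i\,t_1^it_2^{4-i}.
\]
This unit of $\QQ G$ induces $\gamma^4$. By~(2) and the two congruences for
$\varepsilon$, we have $t-t_2^4\in q^{-n}\ZZ G$ and $t-t_1^4\in64^{-1}\ZZ G$. Hence
$t\in q^{-n}\ZZ G\cap64^{-1}\ZZ G=\ZZ G$. Since $\varepsilon^{-1}$ satisfies the
same congruences, $t^{-1}=t_2^4\,\varepsilon^{-1}(\omega)$ lies in $\ZZ G$ too.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:example}}}]
Let $q$ be as in Lemma~\ref{lem:unit}. Let $2^{k-5}$ be the largest power of $2$
dividing $q-1$, so that $k\geq6$. Let $F$ be a finite field of characteristic $q$
with an element $\zeta$ of multiplicative order $2^k$.

Let $D$ be a direct product of two cyclic groups of order $8$, and let $\Delta$
consist of one generator of each cyclic subgroup of order $8$ of $D$. Put
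\[
 A=\langle c\rangle\times D\times\langle h\rangle\times\prod_{d\in\Delta}\langle a_d\rangle,
 \qquad
 Q=\langle x\rangle\times\prod_{d\in\Delta}\langle y_d\rangle,
\]
where $x$ has order $2^k$ and $c,h,a_d,y_d$ have order $8$. For $g\in Q$, let
$\nu(g)$ and $\nu_d(g)$ be the exponents of $x$ and $y_d$ in $g$, taken modulo $8$.
Let $Q$ act on $A$ by fixing $\langle c\rangle D$ elementwise and by
\[
 ghg^{-1}=h\,c^{\nu(g)},\qquad ga_dg^{-1}=a_d\,c^{\nu(g)}d^{\nu_d(g)}.
\]
Then $P=A\rtimes Q$ has class two, with $P'\leq\langle c\rangle D\leq\Z(P)$. Let $P$
act on the additive group $B=F\times F$ as follows: $x$ multiplies by
$(\zeta,\zeta)$, $h$ multiplies by $(1,\zeta^{2^{k-3}})$, and
$c$, $D$, $a_d$, $y_d$ act trivially. Put $G=B\rtimes P$. The subgroup
$\langle c\rangle D$ is central in $G$ and $G'\leq B\times\langle c\rangle D$, so
$G$ is metabelian.

Extend $\nu$ to a homomorphism on $G$ which is trivial on $BA$. Then
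$\gamma(g)=c^{\nu(g)}g$ defines an automorphism of $G$. A unit $t$ of $\QQ G$
induces $\gamma$ if
\begin{equation}\label{eq:local}
 gtg^{-1}=c^{\nu(g)}t\qquad(g\in G).
\end{equation}
We construct two such units.

A homomorphism $(\ZZ/8)^2\longrightarrow\ZZ/8$ vanishes on an element of order $8$,
since one of its values on the standard generators is a multiple of the other.
Hence each primitive idempotent $e$ of $\QQ D$ satisfies $ed=e$ for some
$d\in\Delta$. Collecting these idempotents, we get orthogonal idempotents
$e_d\in64^{-1}\ZZ D$, some of which may be zero, with $\sum_de_d=1$ and
$e_dd=e_d$. The element
\[
 t_1=\sum_{d\in\Delta}e_da_d
\]
satisfies \eqref{eq:local}, and $t_1^i=\sum_de_da_d^i$ for all $i$.

Let $e_B=|B|^{-1}\sum_{b\in B}b$. The other primitive idempotents of $\QQ B$
correspond to the maximal subgroups of $B$. Suppose that $g\in G$ normalises a
maximal subgroup of $B$. Then $g$ has an eigenvalue in $\mathbb F_q$ on the
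$\mathbb F_q$-space $B$. If $g$ acts on $B$ as $x^ih^j$, this means that $\zeta^i$
or $\zeta^{i+2^{k-3}j}$ lies in $\mathbb F_q$, and hence in
$\langle\zeta^{32}\rangle$. As $k\geq6$, it follows that $\nu(g)=0$.

Choose a representative $e$ of each $G$-orbit of these idempotents. For
$i\in\ZZ/8$, let $\eta_i$ be the sum of the distinct idempotents $geg^{-1}$, where
$e$ is a representative and $\nu(g)=i$. By the previous paragraph, the $\eta_i$ are
orthogonal idempotents with sum $1-e_B$, and $g\eta_ig^{-1}=\eta_{i+\nu(g)}$ for all
$g\in G$. Therefore
\[
 t_2=he_B+\sum_{i\in\ZZ/8}c^{-i}\eta_i
\]
satisfies \eqref{eq:local}. We have $t_2^j=h^je_B+\sum_ic^{-ij}\eta_i$, which lies
in $|B|^{-1}\ZZ G$ for all $j$. Thus $t_1$ and $t_2$ satisfy the hypotheses of
Proposition~\ref{prop:glue}, and $\gamma^4$ is induced by a unit of $\ZZ G$.

Suppose that $\gamma^4$ is conjugation by $bv$, with $b\in B$ and $v\in P$. Since
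$\gamma$ fixes $B$ elementwise, $v$ lies in $\C_P(B)$, which is generated by $c$,
$D$ and the elements $a_d,y_d$. Working modulo $B$, we see that $v$ induces
$\gamma^4$ on $P$. In particular $v$ commutes with every $y_d$. This forces the
exponent of each $a_d$ in $v$ to be zero, because $d$ has order $8$. But then $v$
commutes with $x$, whereas $\gamma^4(x)=c^4x\neq x$. Hence $\gamma^4$ is not inner,
and $G$ does not have the normaliser property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Coleman1964}
D.~B. Coleman.
\newblock On the modular group ring of a $p$-group.
\newblock {\em Proc. Amer. Math. Soc.}, 15:511--514, 1964.

\bibitem{FeitThompson1963}
W.~Feit and J.~G. Thompson.
\newblock Solvability of groups of odd order.
\newblock {\em Pacific J. Math.}, 13:775--1029, 1963.

\bibitem{Glauberman1966}
G.~Glauberman.
\newblock Central elements in core-free groups.
\newblock {\em J. Algebra}, 4:403--420, 1966.

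\bibitem{Hertweck2001a}
M.~Hertweck.
\newblock A counterexample to the isomorphism problem for integral group rings.
\newblock {\em Ann. of Math. (2)}, 154:115--138, 2001.

\bibitem{Hertweck2001b}
M.~Hertweck.
\newblock Local analysis of the normalizer problem.
\newblock {\em J. Pure Appl. Algebra}, 163:259--276, 2001.

\bibitem{Hertweck2002}
M.~Hertweck.
\newblock Class-preserving {C}oleman automorphisms of finite groups.
\newblock {\em Monatsh. Math.}, 136:1--7, 2002.

\bibitem{Isaacs1976}
I.~M. Isaacs.
\newblock {\em Character theory of finite groups}.
\newblock Academic Press, 1976.

\bibitem{JackowskiMarciniak1987}
S.~Jackowski and Z.~Marciniak.
\newblock Group automorphisms inducing the identity map on cohomology.
\newblock {\em J. Pure Appl. Algebra}, 44:241--250, 1987.

\bibitem{MarciniakRoggenkamp2001}
Z.~S. Marciniak and K.~W. Roggenkamp.
\newblock The normalizer of a finite group in its integral group ring and
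  {\v C}ech cohomology.
\newblock In {\em Algebra -- Representation Theory}, pages 159--188. Kluwer, 2001.

\bibitem{MargolisRio2018}
L.~Margolis and \'A.~del R\'{\i}o.
\newblock Finite subgroups of group rings: a survey.
\newblock ArXiv:1809.00718, 2018.

\bibitem{Mazur1999}
M.~Mazur.
\newblock The normalizer of a group in the unit group of its group ring.
\newblock {\em J. Algebra}, 212:175--189, 1999.

\bibitem{MengBallesterJimenez2026}
H.~Meng, A.~Ballester-Bolinches, and P.~Jim\'enez-Seral.
\newblock Finite soluble groups with {S}ylow subgroups of class at most two are
  {IYB}-groups.
\newblock ArXiv:2611.11451, 2026.

\bibitem{RoggenkampZimmermann1995}
K.~W. Roggenkamp and A.~Zimmermann.
\newblock Outer group automorphisms may become inner in the integral group ring.
\newblock {\em J. Pure Appl. Algebra}, 103:91--99, 1995.

\bibitem{Sehgal1993}
S.~K. Sehgal.
\newblock {\em Units in integral group rings}.
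\newblock Longman, 1993.

\end{thebibliography}
\end{document}
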